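\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tg}{\nabla_{T}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\centerline{{\Large {\bf Rigidity estimates for short maps from convex surfaces to $\R^m$}}}
\vspace*{0.5cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\footnotesize We prove that a map which does not increase lengths on a closed convex surface in $\R^3$ cannot increase its mean width, and preserves it only if it is a rigid motion. The surface is arbitrary, and the map may wrinkle, fold, self-intersect and take values in any $\R^m$. The solution of the Weyl problem is therefore the unique maximizer of the mean width among short maps, and Pogorelov's uniqueness theorem is a special case. The inequality comes with a remainder term whose constant is optimal. The main step is a von Neumann--Mullins law for partitions of $\Sp^2$ whose surface tensions are lengths of geodesics on the surface. In every dimension we prove the corresponding rigidity for a width weighted by the Gauss curvature, and an optimal $W^{1,2}$-stability estimate on every smooth hypersurface of positive curvature.
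\end{abstract}

\section{Introduction}

This paper concerns the rigidity of closed convex surfaces among all maps that do not increase lengths. Let $K\subset\R^n$ be a convex body, i.e., a compact convex set with interior points. A map $u:\partial K\to\R^m$ is \textit{short} if it is $1$-Lipschitz for the geodesic distance on $\partial K$. It is \textit{rigid} if it is the restriction of an affine isometric embedding of $\R^n$. For convex competitors, the work of {\sc Cauchy} and {\sc Cohn-Vossen} was completed by the following result (cf.~\cite{Pog}, and \cite{Vol} for a quantitative form).

\begin{theorem}[Pogorelov]\label{thm:pog}
If $K,L\subset\R^3$ are convex bodies, every intrinsic isometry of $\partial K$ onto $\partial L$ is rigid.
\end{theorem}

Convexity of the image cannot be dropped. By the \textit{Nash--Kuiper theorem} \cite{Nash,Kui}, every strictly short embedding of a smooth closed surface is a uniform limit of $C^1$ isometric ones. Any rigidity statement at this regularity must therefore involve an extrinsic quantity. For the round sphere, {\sc S.~Luckhaus} and {\sc K.~Zemas} \cite{LZ} showed that the enclosed volume serves this purpose: rigid motions maximize it among short maps, and the loss of volume, together with an isometric deficit, controls the distance from them. The volume does not work for general $K$, since every convex polyhedral surface has isometric deformations that \textit{increase} it \cite{Ble,Pak}.

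We show that the mean width works for all convex surfaces at once. For a compact set $A\subset\R^m$ and a standard Gaussian vector $G$, let
\begin{equation*}
w(A):=\E\max_{y\in A}\langle G,y\rangle\,.
\end{equation*}
This number depends only on the convex hull of $A$ and not on the ambient dimension. For $A\subset\R^3$ it is $\sqrt{2/\pi}$ times the usual mean width. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $K\subset\R^3$ be a convex body and let $u:\partial K\to\R^m$ be short. Then
\begin{equation}\label{eq:main}
w\big(u(\partial K)\big)\leq w(K)\,,
\end{equation}
and equality holds iff $u$ is rigid.
\end{theorem}

Applying this to an isometry and to its inverse gives Theorem \ref{thm:pog}, which is not used in the proof. By Urysohn's inequality, it also follows that the \textit{convex hull} of a short image of $\Sp^2$ in $\R^3$ has volume at most $4\pi/3$. For maps that contract \textit{Euclidean} distances, \eqref{eq:main} is the inequality of {\sc Sudakov} and {\sc Fernique} \cite{Sud,Fer}, see also \cite{Ale}. A short map can expand Euclidean distances by an arbitrarily large factor, as happens when a thin body is inflated, and it can increase the diameter.

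We obtain \eqref{eq:main} with a remainder term. For a probability measure $\mu$ on $\R^m$ with finite second moment, its \textit{maximal correlation} with the Gaussian is
\begin{equation*}
T(\mu):=\max\big\{\E\langle G,Y\rangle\colon\ G\text{ standard Gaussian},\ Y\text{ has law }\mu\big\}\,,
\end{equation*}
the maximum being over all couplings. Let $\kappa_K$ be the Gauss curvature measure of $\partial K$, normalized to mass $1$, and let $W_1$ be the Wasserstein distance for the geodesic distance on $\partial K$.

\begin{theorem}\label{thm:rem}
Let $K\subset\R^3$ be a convex body and let $u:\partial K\to\R^m$ be short. For every probability measure $\mu$ on $\partial K$,
\begin{equation}\label{eq:rem}
T(u_\#\mu)^2+\frac{2}{\pi}\,W_1(\mu,\kappa_K)^2\leq w(K)^2\,.
\end{equation}
\end{theorem}

If $\mu$ is the law of a point at which $\langle G,u\rangle$ is maximal, the first term equals $w(u(\partial K))^2$. The constant $2/\pi$ is optimal, as one sees by taking a Dirac mass and letting $K$ collapse to a segment. The case $\mu=\kappa_K$ holds in every dimension, and is responsible for the rigidity.

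\begin{theorem}\label{thm:alln}
Let $n\geq2$, let $K\subset\R^n$ be a convex body and let $u:\partial K\to\R^m$ be short. Then $T(u_\#\kappa_K)\leq w(K)$, and equality holds iff $u$ is rigid.
\end{theorem}

Weighted widths also make sense for unbounded maps, and they give a deficit suited to Sobolev spaces. Let $\partial K$ be smooth with positive Gauss curvature, and let $u\in W^{1,2}(\partial K;\R^n)$. We set
\begin{equation*}
M(u):=\max\E\langle\nu,u(x)\rangle\,,
\end{equation*}
where $x$ has law $\kappa_K$, $\nu$ is uniform on $\Sp^{n-1}$, and the maximum is again over all couplings. With $\sigma_{\max}$ the largest principal stretch of $u$, the two deficits are
\begin{equation*}
\delta(u):=\big\|(\sigma_{\max}-1)_+\big\|_{L^2(\partial K)}\,,\qquad \varepsilon(u):=\big(M(\id)-M(u)\big)_+\,.
\end{equation*}
The first one is the isometric deficit of \cite{LZ}. The counterpart of \cite[Theorems 1.2 and 1.3]{LZ} reads as follows.

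\begin{theorem}\label{thm:stab}
Let $n\geq3$ and let $K\subset\R^n$ be a convex body with $C^\infty$ boundary of positive Gauss curvature. There is $C_K>0$ such that every $u\in W^{1,2}(\partial K;\R^n)$ satisfies
\begin{equation}\label{eq:stab}
\min_{O\in O(n)}\int_{\partial K}\big|\tg u-OP_T\big|^2\leq C_K\big(\delta(u)+\delta(u)^2+\varepsilon(u)\big)\,.
\end{equation}
\end{theorem}

The linear dependence on both deficits is optimal, see Remark \ref{rem:opt}. Together with \eqref{eq:rem}, this gives an estimate in terms of the mean width itself.

\begin{corollary}\label{cor}
If in addition $n=3$ and $u:\partial K\to\R^3$ is short, the left hand side of \eqref{eq:stab} is at most $C'_K\big(w(K)-w(u(\partial K))\big)^{1/2}$.
\end{corollary}

\begin{remark}
We do not know whether the exponent $1/2$ in Corollary \ref{cor} can be replaced by $1$, nor whether Theorem \ref{thm:main} holds for all convex bodies in $\R^n$, $n\geq4$.
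\end{remark}

For a convex surface, the mean width is a multiple of the total mean curvature. The latter is invariant under continuous bendings by the Schl\"afli formula \cite{Ale,AR}, which can be seen as the first-order version of \eqref{eq:main}. {\sc Topping} \cite{Top} and {\sc Miura} \cite{Miu} recently bounded the mean width of a nonconvex surface by its own total absolute mean curvature, a quantity that wrinkling makes arbitrarily large. Closest in spirit to Theorem \ref{thm:alln} is a result of {\sc Winter} \cite{Win}: shortening the edges of a convex polytope cannot increase the variance of its vertices with respect to Wachspress weights.

The proof of Theorem \ref{thm:rem} has two parts. First, a Gaussian isoperimetric inequality bounds $T(u_\#\mu)$ by the weighted length of \textit{any} partition of $\Sp^2$ whose areas are given by $\mu$. This inequality contains the one in the multi-bubble theorem of {\sc Milman} and {\sc Neeman} \cite{MN}. We derive it from a concavity property of $T$ by the semigroup method of {\sc Bakry} and {\sc Ledoux} \cite{BL}. Closely related arguments appear in the recent preprints \cite{MB1,MB2,MB3} on multi-bubble problems, and we claim no novelty for this part.

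Second, and this is the main step, we construct partitions with arbitrary prescribed areas that are no longer than the normal fan of $K$. The construction is suggested by the law of {\sc von Neumann} and {\sc Mullins} \cite{vN,Mul} for the areas of grains moving by curvature. When the surface tensions are lengths of geodesics on $\partial K$, that law becomes $\dot\mu=\mu-\kappa_K$, so the length should decrease along every ray issuing from $\kappa_K$. We make this rigorous by a penalized minimization, without constructing a flow.

Section \ref{sec:not} fixes the notation. Theorem \ref{thm:rem} is proved in Section \ref{sec:net}, Theorems \ref{thm:alln} and \ref{thm:main} in Section \ref{sec:eq}, and the stability estimates in Section \ref{sec:stab}. Appendix \ref{app} contains a complete proof of the Gaussian inequality.

\section{Notation}\label{sec:not}

\begin{tabbing}\hspace*{3cm}\=\kill
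$G,\ G',\ \gamma$ \> standard Gaussian vectors, and their law or density\\
$\|A\|_*$ \> the sum of the singular values of a matrix $A$\\
$h_K$ \> the support function of a compact convex set $K$\\
$\kappa_K$ \> the law of $\nabla h_K(G)$, also when $K$ has no interior points\\
$\Pi_K$ \> the nearest point projection onto $K$\\
$T(Y)$ \> the value of $T$ at the law of a random vector $Y$\\
$\tg u,\ P_T$ \> the tangential gradients of $u$ and of $\id_{\partial K}$\\
$B_r(p)$ \> a geodesic disc in $\Sp^2$
\end{tabbing}

We use the following elementary facts freely. The function $T$ is concave in the measure and invariant under affine isometric embeddings. Moreover,
\begin{equation*}
|T(Y)-T(Y')|\leq\sqrt m\,\|Y-Y'\|_{L^2}\,,\qquad T(AG)=\|A\|_*\,,\qquad T(\kappa_K)=w(K)\,.
\end{equation*}
If $X$ is a compact metric space and $f:X\to\R^m$, $g:X\to\R$ are continuous, then
\begin{equation}\label{eq:max}
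\E\max_{X}\big(\langle G,f\rangle+g\big)=\max_\mu\Big(T(f_\#\mu)+\int g\,d\mu\Big)\,.
\end{equation}
For a maximizing $\mu$ and an optimal coupling $(G,x)$, the point $x$ almost surely maximizes $\langle G,f\rangle+g$. Finally, for a symmetric matrix $H\geq0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:nuc}
\|AH\|_*\leq\tfrac12\tr H+\tfrac12\tr(AHA^t)\,.
\end{equation}

\section{The mean width inequality: Proof of Theorem \ref{thm:rem}}\label{sec:net}

\subsection{Reduction to partitions of $\Sp^2$}

The following inequalities are proved in Appendix \ref{app}.

\begin{proposition}\label{prop:gauss}
Let $y:\R^n\to\R^m$ be bounded and measurable.

$(i)$ For $0<t\leq1$ we have $\displaystyle\sqrt t\;T(y(G))\leq\int T\big(y(\sqrt{1-t}\,x+\sqrt t\,G)\big)\,d\gamma(x)$.

$(ii)$ If $y\in BV_{\rm loc}$ and its variation on large balls grows polynomially, then $\displaystyle T(y(G))\leq\int\gamma\,d\|Dy\|_*$.
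\end{proposition}

Let $P\subset\R^3$ be a convex polytope with interior points and with vertices $x_1,\dots,x_N$. Let $a_i^0>0$ be the spherical area of the normal cone at $x_i$. The total angle of $\partial P$ at $x_i$ is then $2\pi-a_i^0$.

A \textit{segment} is a simple geodesic of $\partial P$ that joins two vertices, possibly equal, and has no vertex in its interior. There are finitely many segments below any given length. A \textit{decomposition} is a connected graph that contains all the vertices and consists of segments with disjoint interiors. Each of its faces, completed in the path metric, is a flat polygonal disc. By Gauss--Bonnet it has at least three sides.

A \textit{network} $\Gamma$ is a decomposition together with the image of its dual graph under an orientation-preserving homeomorphism $\partial P\to\Sp^2$, the edges of this image being piecewise smooth. It divides $\Sp^2$ into open topological discs $\Omega_1,\dots,\Omega_N$, called \textit{cells}, one for each vertex. Every edge $e$ carries as \textit{tension} the length $\ell_e$ of the segment dual to it. We set
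\begin{equation*}
E(\Gamma):=\sum_e\ell_e\,\mathrm{length}(e)\,,\qquad a(\Gamma):=\big(|\Omega_1|,\dots,|\Omega_N|\big)\,.
\end{equation*}
The cone over a curve of length $\theta$ in $\Sp^2$ has Gaussian area $(2\pi)^{-3/2}\theta$. Since $w(P)=\int\gamma\,\Delta h_P$, the normal fan of $P$ defines a network with areas $a^0$ and energy
\begin{equation*}
E_0:=(2\pi)^{3/2}w(P)\,.
\end{equation*}

\begin{proposition}\label{prop:net}
Let $a^*\in(0,\infty)^N$ with $\sum a_i^*=4\pi$. Let $f\in\R^N$ be the vector of values of a short function at the vertices. For every $\eta>0$ there is a network $\Gamma$ with
\begin{equation*}
|a(\Gamma)-a^*|\leq\eta\,,\qquad E(\Gamma)^2+\langle f,a(\Gamma)-a^0\rangle^2\leq E_0^2+\eta\,.
\end{equation*}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:rem}, assuming Proposition \ref{prop:net}]
Suppose first that $K=P$ and $\mu=\frac1{4\pi}\sum a_i^*\delta_{x_i}$. Given a network, let $y:=u(x_i)$ on the cone over $\Omega_i$. Since $u$ is short, the jump of $y$ across the cone over $e$ is at most $\ell_e$. Proposition \ref{prop:gauss}$(ii)$ gives $T(y(G))\leq(2\pi)^{-3/2}E(\Gamma)$. Letting $\eta\to0$ in Proposition \ref{prop:net}, we get
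\begin{equation}\label{eq:dual}
T(u_\#\mu)^2+\frac2\pi\Big(\int f\,d(\mu-\kappa_K)\Big)^2\leq w(K)^2
\end{equation}
for every short function $f$.

For general $K$, choose polytopes $P_j\supset K$ converging to $K$ such that the projections of their vertices become dense in $\partial K$. It suffices to take convex hulls of fine nets on strictly convex surfaces surrounding $K$. The maps $u\circ\Pi_K$ and $f\circ\Pi_K$ are short on $\partial P_j$. We have $(\Pi_K)_\#\kappa_{P_j}\rightharpoonup\kappa_K$, and every $\mu$ is a weak limit of projections of measures of the above form. Hence \eqref{eq:dual} passes to the limit. The supremum over $f$ gives \eqref{eq:rem}.
\end{proof}

The rest of this section proves Proposition \ref{prop:net}. We may assume that $a^*\neq a^0$.

\subsection{The penalized problem}

On the hyperplane $\{\sum a_i=4\pi\}$, write $a-a^0=s(a^*-a^0)+a^\perp$ with $a^\perp\perp a^*-a^0$. For small $\beta>0$ let
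\begin{equation*}
\Psi(a):=\langle f,a-a^0\rangle^2+g(s)+\frac{|a^\perp|^2}{\beta s^2}\,,\qquad g(s):=\frac\beta s+\frac{(s-1)_+^2}{\beta}\,,
\end{equation*}
if $s>0$, and $\Psi(a):=\infty$ otherwise. The last term of $\Psi$ is constant on rays from $a^0$, so that
\begin{equation}\label{eq:radial}
\langle\nabla\Psi(a),a-a^0\rangle=2\langle f,a-a^0\rangle^2+s\,g'(s)\,.
\end{equation}
The set $\mathcal A:=\{\Psi\leq E_0^2+1\}$ is compact and lies within distance $O(\sqrt\beta)$ of the segment $[a^0,a^*]$. All the $a_i$ are therefore bounded below on $\mathcal A$. By the isoperimetric inequality there is $c_0>0$ with $E(\Gamma)\geq c_0$ whenever $a(\Gamma)\in\mathcal A$. We fix a number $\Lambda$, larger than all edge lengths of $P$, such that
\begin{equation}\label{eq:Lambda}
\Lambda\geq2(E_0+1)+\frac{3\pi}{c_0}\max_{\mathcal A}|\nabla\Psi|\,.
\end{equation}
A network is \textit{admissible} if all its tensions are at most $\Lambda$. Let $(\Gamma_k)$ be a minimizing sequence of admissible networks for
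\begin{equation*}
J(\Gamma):=E(\Gamma)^2+\Psi(a(\Gamma))\,.
\end{equation*}
Moving the normal fan by a diffeomorphism $O(\sqrt\beta)$-close to the identity in $C^1$, we can achieve $s=\sqrt\beta$ and $a^\perp=0$. Hence
\begin{equation}\label{eq:infJ}
\inf J\leq E_0^2+O(\sqrt\beta)\,.
\end{equation}
From now on $\beta$ and $\Lambda$ are fixed and constants may depend on them. We write $o(1)$ for quantities that tend to $0$ as $k\to\infty$. Since $\Psi$ is Lipschitz near $\mathcal A$,
\begin{equation}\label{eq:almost}
E(\Gamma_k)\leq E(\Gamma')+C|D|+o(1)
\end{equation}
whenever $\Gamma'$ is admissible and agrees with $\Gamma_k$ outside a set $D$ of small area.

There are finitely many admissible decompositions. After passing to a subsequence, the $\Gamma_k$ are thus embeddings $\phi_k$ of one graph $\mathcal G$. We parametrize each edge by $[0,1]$ with constant speed. We may assume that the speeds converge to numbers $L_e\geq0$, that $\phi_k\to\phi$ uniformly, and that the cells converge in $L^1$ to sets $\Omega_i$. Let
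\begin{equation*}
a:=\lim a(\Gamma_k)\in\mathcal A\,,\qquad E:=\lim E(\Gamma_k)=\sum_e\ell_eL_e\,,
\end{equation*}
and let $Z\subset\Sp^2$ be the image under $\phi$ of the vertices of $\mathcal G$. \textit{The limit need not be embedded}: edges may collapse, touch or overlap. For this reason all competitors will be built from the $\Gamma_k$.

We use the following \textit{replacement}. Let $D$ be a small closed strictly convex set whose boundary is crossed by $\Gamma_k$ transversally and away from its vertices. No cell fits into $D$, so the components of $\Gamma_k\cap D$ are trees with leaves on $\partial D$. The trees are disjoint, so the convex hulls of their sets of leaves are disjoint too. We replace a tree with two leaves by a chord. We replace any other tree by the geodesic star that joins its leaves to an interior point of their convex hull. The result is an admissible network, because contracting the inner edges of a tree amounts to erasing the corresponding segments.

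\subsection{The structure of the limit}

\begin{lemma}\label{lem:reg}
On $\phi^{-1}(\Sp^2\setminus Z)$, each edge $e$ has speed $L_e$ and is a $C^{1,1}$ curve of curvature at most $C$.
\end{lemma}

\begin{proof}
Take a parameter interval so short that the corresponding arc of $\Gamma_k$ has length $l$ much smaller than its distance from $Z$. Let $l-d$ be the distance between its endpoints. The arc stays within $C\sqrt{ld}$ of the great circle through them, so its convex hull has area at most $Cl\sqrt{ld}$. We perform the replacement in a generic strictly convex set slightly larger than this hull. It contains no vertex, so arcs are replaced by chords, and the total length drops by at least $d$. By \eqref{eq:almost}, $d\leq Cl\sqrt{ld}+o(1)$, i.e., $d\leq Cl^3+o(1)$.

Rescale the parameter by $L_e$. In the limit we find, locally,
\begin{equation*}
l-Cl^3\leq|\phi(t+l)-\phi(t)|\leq l\,.
\end{equation*}
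Thus $\phi$ has unit speed. By the parallelogram law, $|\phi(t+l)+\phi(t-l)-2\phi(t)|\leq Cl^2$.
\end{proof}

A curve of bounded curvature with both ends in the finite set $Z$ has length bounded below. Hence $\phi^{-1}(Z)$ has finitely many components, which we call \textit{clusters}. A cluster contains no cycle, since no cell shrinks to a point. From a cluster at $p\in Z$ there issue finitely many $C^{1,1}$ arcs, its \textit{strands}. We denote their tensions by $\ell_j$ and their unit tangents at $p$ by $t_j$. A cluster has two strands if it lies inside an edge, and at least three otherwise. Let $\Theta_p$ be the sum of the tensions of all strands of all clusters at $p$.

Let $\rho$ be the distance from $p$. On compact parts of a strand the speeds converge, so $\phi_k'\to\phi'$ in $L^2$. Near $p$, the function $\rho$ increases strictly along the strand. By the coarea formula, the number of solutions of $\rho\circ\phi_k=r$ there tends to $1$ in $L^1_{\rm loc}(dr)$. After passing to a subsequence, almost every small $r$ is therefore \textit{good} in the following sense. For all large $k$, the set $\Gamma_k\cap\overline{B_r(p)}$ consists of one tree for each cluster at $p$, with one leaf $z_j$ for each strand.

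We work in the gnomonic chart centered at $p$. In it, geodesics are straight lines, Euclidean lengths bound spherical ones from above, and $z_j=rt_j+O(r^2)+o(1)$.

\begin{lemma}\label{lem:bal}
Every edge has speed $L_e$ almost everywhere. For every cluster, $\sum_j\ell_jt_j=0$.
\end{lemma}

\begin{proof}
Let $m_p:=\sum_e\ell_eL_e\,|e\cap\phi^{-1}(p)|$. The energy of $\Gamma_k$ in $B_r(p)$ is at least
\begin{equation}\label{eq:lower}
m_p+r\Theta_p-o(1)\,.
\end{equation}
For each cluster let $F:=\sum\ell_jt_j$, and fix a small $\tau>0$. We perform the replacement in $B_r(p)$ with $r$ good. We center each star arbitrarily close to the projection of $\tau rF$ onto the convex hull of its leaves. This projection does not increase the distances to the leaves. The star, or the chord, thus has energy at most
\begin{equation*}
\sum\ell_j|z_j-\tau rF|+o(1)=r\Big(\sum\ell_j-\tau|F|^2+O(\tau^2)\Big)+O(r^2)+o(1)\,.
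\end{equation*}
By \eqref{eq:almost} and \eqref{eq:lower}, $m_p+r\big(\tau\sum|F|^2-C\tau^2\big)\leq Cr^2$, the sum being over the clusters at $p$. Letting $r\to0$ gives $m_p=0$. Dividing by $r\tau$, and letting $r\to0$ and then $\tau\to0$, gives $F=0$.
\end{proof}

In particular $\phi_k'\to\phi'$ in $L^2$ on every edge. We can now deform the $\Gamma_k$ by the flow of a smooth vector field $X$, let $k\to\infty$, and differentiate. With the \textit{pressures} $\lambda:=\nabla\Psi(a)/(2E)\in\R^N$ and the unit tangent $t$ of the edges, this yields
\begin{equation}\label{eq:EL}
\sum_e\ell_e\int_e\langle\nabla_tX,t\rangle+\sum_i\lambda_i\int_{\Omega_i}\dv X=0\,.
\end{equation}
Here and below, $\int_e$ is taken along $\phi|_e$ with respect to arclength. The next lemma shows that the bound on the tensions will not obstruct our competitors.

\begin{lemma}\label{lem:dens}
$\Theta_p\leq\Lambda$ for every $p\in Z$.
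\end{lemma}

\begin{proof}
Take $X=\zeta(\rho)\nabla\rho$. Here $\zeta$ is smooth and linear near $0$, increases from $0$ to $1$ on $[0,r]$, then decreases with $\zeta'\geq-2$, and vanishes for $\rho\geq1$. Since $\rho$ is convex in $B_1(p)$, we have $\langle\nabla_tX,t\rangle\geq\zeta'(\rho)\langle\nabla\rho,t\rangle^2$. As $r\to0$, the lower limit of the first sum in \eqref{eq:EL} is thus at least $\Theta_p-2E$. Moreover $\int|\dv X|\leq6\pi$. Hence $\Theta_p\leq2E+6\pi|\lambda|$, and we conclude by \eqref{eq:Lambda}.
\end{proof}

\subsection{The angles at the junctions}

Erase the segments with $L_e=0$. The faces of the remaining decomposition correspond to the clusters with $d\geq3$ strands. Fix such a cluster at $p$, and number its strands in the cyclic order of the leaves. The corresponding face $\mathcal F$ has consecutive sides $\ell_1,\dots,\ell_d$. Let $\alpha_j>0$ be its angle between the sides $j$ and $j+1$. Let $\omega_j\geq0$ be the limiting angle from $t_j$ to $t_{j+1}$, so that $\sum\omega_j=2\pi$.

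\begin{lemma}\label{lem:ang}
We have $\omega_j=\pi-\alpha_j$ for every $j$, and there is no other cluster at $p$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:bal}, the vectors $\ell_jt_j$ are the sides of a closed convex plane polygon $Q$, possibly degenerate. Its angles are $\pi-\omega_j\in[0,\pi]$. We first show that \textit{every diagonal of $\mathcal F$ is at least as long as the corresponding diagonal of $Q$}. By a diagonal of $\mathcal F$ we mean a straight segment between two corners that runs through its interior.

Let such a diagonal have length $\ell$. It splits the sides into two groups $I$ and $I^c$ of at least two consecutive sides each. The corresponding diagonal of $Q$ has length $|F_I|$, where $F_I:=\sum_I\ell_jt_j=-F_{I^c}$. Suppose that $\ell<|F_I|$. Then $\ell\leq\Lambda$ by Lemma \ref{lem:dens}.

For good $r$, the point $q:=\sum\ell_jz_j/\sum\ell_j$ is interior to the convex hull of the leaves, and $q=O(r^2)+o(1)$. One of the two groups of leaves, say $I$, spans a sector of angle less than $\pi$ at $q$. For small $\tau>0$ let
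\begin{equation*}
q':=q+\tau\sum_I\ell_j(z_j-q)\,.
\end{equation*}
This point lies in the interior of the convex hull of $q$ and the leaves in $I$. Join $q'$ to these leaves and to $q$, and join $q$ to the other leaves. We get an embedded tree inside the convex hull of the leaves, and it is dual to $\mathcal F$ cut along the diagonal. Its energy is at most
\begin{equation*}
r\Big(\sum\ell_j-\tau|F_I|^2+\tau\ell|F_I|+O(\tau^2)\Big)+O(r^2)+o(1)\,.
\end{equation*}
Replace the other trees in $B_r(p)$ as in Lemma \ref{lem:bal}, with $\tau=0$. In view of \eqref{eq:lower}, the resulting admissible network saves an energy of order $r$. This contradicts \eqref{eq:almost} for small $r$, and proves the claim.

A shortest path in $\mathcal F$ between two corners is a chain of sides and diagonals. The distances between corresponding corners therefore satisfy $d_Q\leq d_{\mathcal F}$. Next, $\mathcal F$ is a CAT(0) space. By Reshetnyak's majorization theorem \cite{Res}, for every closed geodesic polygon in a CAT(0) space there is a convex plane polygon with the same side lengths, whose corners are at least as far apart. Let $Q'$ be such a polygon for $\partial\mathcal F$, so that
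\begin{equation*}
d_Q\leq d_{\mathcal F}\leq d_{Q'}\,.
\end{equation*}
By the law of cosines, every angle of $Q'$ is at least the corresponding angle of $Q$. Both angle sums are $(d-2)\pi$. Hence $Q$ and $Q'$ are congruent, and $d_Q=d_{\mathcal F}$. Triangulate $\mathcal F$ by diagonals. The same diagonals cut $Q$ into congruent triangles, and adding up angles gives $\alpha_j=\pi-\omega_j$.

In particular every $\omega_j$ is less than $\pi$, so the convex hull of the leaves contains a disc of radius $cr$ around $p$. By Lemma \ref{lem:bal}, the convex hull for any other cluster at $p$ would come within $O(r^2)+o(1)$ of $p$. This is impossible, since the hulls are disjoint.
\end{proof}

\subsection{The von Neumann--Mullins law and the proof of Proposition \ref{prop:net}}

By Lemma \ref{lem:ang}, each edge with $L_e>0$ is a single $C^{1,1}$ arc that meets $Z$ only at its ends. Let $\kk$ be its geodesic curvature vector. Let $i(e)$ and $j(e)$ be the indices of the cells on its two sides, and let $\nn_e$ be the unit normal pointing from the first to the second.

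\begin{lemma}\label{lem:vn}
For every $b\in\R^N$,
\begin{equation}\label{eq:vn}
\langle b,a-a^0\rangle=\sum_e\big(b_{i(e)}-b_{j(e)}\big)\int_e\langle\kk,\nn_e\rangle\,.
\end{equation}
\end{lemma}

\begin{proof}
We claim that the Gauss--Bonnet formula holds for the limit of the $i$-th cell, i.e.,
\begin{equation}\label{eq:GB}
a_i-\oint\langle\kk,\nn\rangle+\sum(\pi-\omega_j)=2\pi\,.
\end{equation}
The integral is along the boundary walk of the cell, $\nn$ is its outer normal, and the sum is over its corners. By Lemma \ref{lem:ang}, this sum is the total angle $2\pi-a_i^0$ of $\partial P$ at $x_i$. Thus \eqref{eq:GB} gives $a_i-a_i^0=\oint\langle\kk,\nn\rangle$, which is \eqref{eq:vn}.

The boundary walk may touch itself and have cusps, so its rotation index has to be determined. We first open the cusps. Take a good $r$ and polar coordinates $(\rho,\vartheta)$ at each $p\in Z$. Number the leaves so that their angles satisfy $\vartheta_1<\dots<\vartheta_d<\vartheta_1+2\pi$, and so that $\omega_d>0$. Replace the tree in $B_r(p)$ by the arcs
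\begin{equation*}
\vartheta=\vartheta_j+j(r-\rho)\,,\qquad 0\leq\rho\leq r\,,
\end{equation*}
which meet only at $p$ if $r$ is small. As $k\to\infty$, the boundary of the modified $i$-th cell converges uniformly to a closed piecewise $C^{1,1}$ curve $c$. Its interior angles at $Z$ are \textit{positive} and equal to $\omega_j+O(r)$. The new arcs and the new corners contribute $O(r)$ to its turning, and the area has changed by $O(r^2)$.

Project stereographically from an interior point of another cell. Since $c$ has no cusps, its rotation index is the winding number around $0$ of $t\mapsto c(t+h)-c(t)$, for small fixed $h>0$. For a positively oriented simple closed curve this number is $1$ for every $h$, by the secant argument of {\sc Hopf} \cite{Hop}. The curve $c$ is a uniform limit of such curves, drawn just inside the modified cells. Hence its rotation index is $1$, and its winding number around almost every point of the plane is the indicator function of the limit cell. Stokes' theorem now gives the Gauss--Bonnet formula for $c$. Letting $r\to0$ proves \eqref{eq:GB}.
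\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:net}]
For $X$ supported away from $Z$, integration by parts turns \eqref{eq:EL} into
\begin{equation*}
\sum_e\int_e\big\langle(\lambda_{i(e)}-\lambda_{j(e)})\nn_e-\ell_e\kk,\,X\big\rangle=0\,.
\end{equation*}
This says that a vector measure vanishes, so it holds for all bounded Borel fields $X$. Two $C^{1,1}$ arcs have the same curvature vector almost everywhere on their intersection. We may therefore take $X=\kk$. Together with \eqref{eq:vn} for $b=\lambda$, this gives
\begin{equation*}
\langle\lambda,a-a^0\rangle=\sum_e\ell_e\int_e|\kk|^2\,.
\end{equation*}
Next we use \eqref{eq:vn} for $b=f$. Since $|f_{i(e)}-f_{j(e)}|\leq\ell_e$,
\begin{equation*}
\langle f,a-a^0\rangle^2\leq\Big(\sum_e\ell_e\int_e|\kk|\Big)^2\leq E\sum_e\ell_e\int_e|\kk|^2=\frac12\langle\nabla\Psi(a),a-a^0\rangle\,.
\end{equation*}
By \eqref{eq:radial}, this means that $g'(s)\geq0$, and so $s>1$. Since $a\in\mathcal A$, it follows that $a=a^*+O(\sqrt\beta)$. By \eqref{eq:infJ}, we also have $E^2+\langle f,a-a^0\rangle^2\leq E_0^2+O(\sqrt\beta)$. The constants in these two bounds do not depend on $\beta$. For small $\beta$ and large $k$, the network $\Gamma_k$ has the required properties.
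\end{proof}

\section{The equality cases: Proof of Theorems \ref{thm:alln} and \ref{thm:main}}\label{sec:eq}

We show that an extremal map \textit{expands Euclidean distances}, and then apply the same statement to its inverse.

\begin{proposition}\label{prop:exp}
Let $n\geq2$, let $K\subset\R^n$ be compact and convex, and let $X$ be the support of $\kappa_K$. Let $f:\R^n\setminus\mathrm{int}K\to\R^m$ be continuous, and locally $1$-Lipschitz on $\R^n\setminus K$. Then $T(f_\#\kappa_K)\leq w(K)$. If equality holds, then
\begin{equation*}
|f(x)-f(x')|\geq|x-x'|\quad\text{for all }x,x'\in X\,,
\end{equation*}
and $L:=\mathrm{conv}f(X)$ satisfies $\kappa_L=f_\#\kappa_K$.
\end{proposition}

\begin{proof}
Let $v:=\nabla h_K$. For $c\in\R^n$ let $\mu_c$ be the law of $v(c+G)$. Its support is $X$.

\textit{Step 1: The inequality.} Let $\eta\in C_c^\infty(\R^n)$ with $\eta\geq-1$ and $\int\eta\,d\gamma=0$. By Moser's construction \cite{Mos}, for small $s\geq0$ there are diffeomorphisms $\Phi_s$ that push $\gamma$ to $(1+s\eta)\gamma$. They equal the identity outside a compact set, and $\Phi_s=\id+O(s)$ in $C^1$. Let $\mu_{c,s}$ be the law of $v(c+\Phi_s(G))$. We claim that
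\begin{equation}\label{eq:tilt}
T(f_\#\mu_{c,s})\leq\E\big\langle G,v(c+\Phi_s(G))\big\rangle+Cs^2\,.
\end{equation}
Choose convex bodies $K_j\to K$ that contain $K$ in their interior and have support functions $h_j$ smooth away from $0$. The maps $V_j:=\nabla h_j(c+\Phi_s)$ are bounded and in $W^{1,1}_{\rm loc}$. By the assumption on $f$ and by \eqref{eq:nuc},
\begin{equation*}
\|\nabla(f\circ V_j)\|_*\leq\|\nabla V_j\|_*\leq\dv V_j+Cs^2\,\Delta h_j(c+\Phi_s)\,.
\end{equation*}
The Gaussian integral of the last factor is bounded uniformly in $j$ and $s$. We apply Proposition \ref{prop:gauss}$(ii)$, use $\E\dv V_j(G)=\E\langle G,V_j(G)\rangle$, and let $j\to\infty$. This proves \eqref{eq:tilt}. For $s=0$ it reads
\begin{equation}\label{eq:c}
T(f_\#\mu_c)\leq\E\langle G,v(c+G)\rangle\,,
\end{equation}
and $c=0$ is the asserted inequality.

\textit{Step 2: Equality propagates to all $c$.} Assume that $T(f_\#\kappa_K)=w(K)$. Since $v$ is $0$-homogeneous, Proposition \ref{prop:gauss}$(i)$ with $t=\frac12$ gives
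\begin{equation*}
\frac{w(K)}{\sqrt2}\leq\int T(f_\#\mu_c)\,d\gamma(c)\leq\int\E\langle G,v(c+G)\rangle\,d\gamma(c)=\frac{w(K)}{\sqrt2}\,.
\end{equation*}
By continuity, \eqref{eq:c} is an equality for every $c$. Consider the concave function
\begin{equation*}
F_c(\mu):=T(f_\#\mu)+\int\langle c,x\rangle\,d\mu(x)
\end{equation*}
of probability measures on $X$. We have just shown that $F_c(\mu_c)=\E h_K(c+G)$. By \eqref{eq:tilt},
\begin{equation*}
F_c(\mu_{c,s})\leq\E\big\langle c+G,v(c+\Phi_s(G))\big\rangle+Cs^2\leq F_c(\mu_c)+Cs^2\,.
\end{equation*}
The measure $\mu_{c,s}$ is affine in $s$, and extends as a probability measure to $s\in[0,1]$. By concavity, $F_c(\mu_{c,1})\leq F_c(\mu_c)$. As $\eta$ varies, the measures $\mu_{c,1}$ are weakly dense among the probability measures on $X$. Hence $\mu_c$ maximizes $F_c$. By \eqref{eq:max}, there is a coupling $(G',x)$ in which $x$ has law $\mu_c$ and
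\begin{equation}\label{eq:argmax}
x\ \text{ almost surely maximizes }\ \langle G',f(\cdot)\rangle+\langle c,\cdot\rangle\ \text{ on }X\,.
\end{equation}
For $c=0$ this says that $f(x)=\nabla h_L(G')$, so $\kappa_L=f_\#\kappa_K$.

\textit{Step 3: Large $c$.} Let $x_0\neq x_1$ be points of $X$, let $U$ be a neighbourhood of $x_0$, and let $\tau>0$. Take $c=R(x_1-x_0)$ with $R$ large. The set $v^{-1}(U)$ contains a bounded set of positive measure. Therefore
\begin{equation*}
\mu_c(U)\geq e^{-|c|^2/2-C|c|}>\mathbb P\big(|G'|>(1+\tau)|c|\big)
\end{equation*}
for large $R$. With positive probability we thus have both $x\in U$ and $|G'|\leq(1+\tau)|c|$. On this event, \eqref{eq:argmax} gives
\begin{equation*}
\langle c,x_1-x\rangle\leq\langle G',f(x)-f(x_1)\rangle\leq(1+\tau)\,|c|\,|f(x)-f(x_1)|\,.
\end{equation*}
We divide by $|c|$, shrink $U$ to $x_0$ and let $\tau\to0$. This yields $|x_1-x_0|\leq|f(x_1)-f(x_0)|$.
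\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alln}]
We may assume that $m\geq2$. Proposition \ref{prop:exp} applies to $f:=u\circ\Pi_K$ and gives the inequality. Rigid maps clearly give equality.

Conversely, assume equality. Then $u^{-1}:u(X)\to X$ is well defined and $1$-Lipschitz. By Kirszbraun's theorem it has a $1$-Lipschitz extension $\tilde f:\R^m\to\R^n$. Since $\kappa_L=u_\#\kappa_K$,
\begin{equation*}
T(\tilde f_\#\kappa_L)=T(\kappa_K)=w(K)=T(u_\#\kappa_K)=w(L)\,.
\end{equation*}
By Proposition \ref{prop:exp} for $L$ and $\tilde f$, the map $u^{-1}$ does not contract distances either. Thus $u$ preserves Euclidean distances on $X$. Since $\mathrm{conv}X=K$, it agrees on $X$ with an affine isometric embedding $A$ of $\R^n$.

Every $x\in\partial K$ is a convex combination $\sum\theta_ix_i$ of points of $X$ lying in one supporting hyperplane. The segments $[x,x_i]$ lie in $\partial K$, so $|u(x)-Ax_i|\leq|x-x_i|$. It follows that
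\begin{equation*}
|u(x)-Ax|^2=\sum\theta_i|u(x)-Ax_i|^2-\sum\theta_i|x-x_i|^2\leq0\,.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:max}, there is a measure $\mu$ with $T(u_\#\mu)=w(u(\partial K))$. Hence \eqref{eq:main} follows from \eqref{eq:rem}. In case of equality, \eqref{eq:rem} forces $\mu=\kappa_K$, and $u$ is rigid by Theorem \ref{thm:alln}.
\end{proof}

\section{Stability among Sobolev maps: Proof of Theorem \ref{thm:stab}}\label{sec:stab}

In this section constants depend only on $K$. Let $\nu_K$ be the Gauss map, and let $R(x)>0$ be the inverse of the shape operator. The quadratic form
\begin{equation*}
D(u):=\frac1{n-1}\int\tr\big(\tg u\,R\,\tg u^t\big)\,d\kappa_K
\end{equation*}
is comparable to $\|\tg u\|_{L^2}^2$. We abbreviate $\mathcal E(u):=\delta(u)+\delta(u)^2+\varepsilon(u)$.

\begin{lemma}\label{lem:two}
Every $u\in W^{1,2}(\partial K;\R^n)$ satisfies
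\begin{align}
\big\|\tg u^t\tg u-I\big\|_{L^1}&\leq C\mathcal E(u)\,,\label{eq:strain}\\
\|\tg u-P_T\|_{L^2}^2&\leq C\mathcal E(u)+C\|u-\id\|_{L^2}^2\,.\label{eq:cacc}
\end{align}
\end{lemma}

\begin{proof}
Let $c_n:=\E|G|=(n-1)\E|G|^{-1}$. Multiplying $\nu$ by an independent copy of $|G|$ shows that $c_nM(u)\leq T(u_\#\kappa_K)$. For smooth $u$, the map $y:=u\circ\nabla h_K$ has $\nabla y(z)=\tg u\,R/|z|$. Proposition \ref{prop:gauss}$(ii)$ with \eqref{eq:nuc}, and the identity $\E\dv y(G)=\E\langle G,y(G)\rangle$, give respectively
\begin{equation}\label{eq:MD}
M(u)\leq\tfrac12D(\id)+\tfrac12D(u)\,,\qquad D(\id,u)=\int\langle\nu_K,u\rangle\,d\kappa_K\,.
\end{equation}
Both relations extend to $W^{1,2}$ by density. The second one shows that $D(\id)=M(\id)$, and then the first one gives $D(u)-D(\id)\geq-2\varepsilon(u)$. The positive part of the matrix $\tg u^t\tg u-I$ has $L^1$-norm at most $C(\delta(u)+\delta(u)^2)$. Since $R$ is uniformly positive, these two facts give \eqref{eq:strain}.

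Next, $h_K(\nu)-\langle\nu,x\rangle\geq c|\nu-\nu_K(x)|^2$ for $x\in\partial K$ and $\nu\in\Sp^{n-1}$. Let $\varphi:=u-\id$. For every coupling in the definition of $M$,
\begin{equation*}
\E\langle\nu,u(x)\rangle-D(\id,u)\leq\E\Big(\langle\nu-\nu_K(x),\varphi(x)\rangle-c|\nu-\nu_K(x)|^2\Big)\leq C\|\varphi\|_{L^2}^2\,.
\end{equation*}
Hence $D(\id,u)\geq D(\id)-\varepsilon(u)-C\|\varphi\|^2_{L^2}$. By \eqref{eq:strain}, $D(u)\leq D(\id)+C\mathcal E(u)$. Expanding $D(u-\id)$ gives \eqref{eq:cacc}.
\end{proof}

We also need the \textit{infinitesimal rigidity} of $\partial K$: if $\varphi\in W^{1,2}$ and $(P_T^t\tg\varphi)_{\rm sym}=0$, then $\varphi(x)=Sx+b$ with $S$ skew-symmetric. For smooth $\varphi$ this is classical, see \cite[Chapter 12]{Spi} for $n=3$ and \cite{DR} for $n\geq4$. Every $W^{1,2}$ solution is smooth. Indeed, the equation says that the symmetrized gradient of the tangential part of $\varphi$ equals the second fundamental form times the normal part, up to sign. Modulo multiples of this definite form, it is a system for the tangential part with injective symbol, so elliptic regularity applies.

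\begin{proof}[Proof of Theorem \ref{thm:stab}]
Let $d(u)$ be the $W^{1,2}$-distance of $u$ from the set of rigid maps. We show that $d(u)^2\leq C\mathcal E(u)$. If not, there are maps $u_k$ with $d_k^2:=d(u_k)^2>k\,\mathcal E(u_k)$. Both sides are invariant under rigid motions of $\R^n$, so we may assume that the nearest rigid map is $\id$. By \eqref{eq:strain}, $d_k^2\leq C(1+\mathcal E(u_k))$. Hence $\mathcal E(u_k)\to0$, and $(u_k)$ is bounded in $W^{1,2}$.

Let $u$ be a weak limit. It is short, because $\delta$ is weakly lower semicontinuous. Since $M$ is continuous in $L^2$,
\begin{equation*}
T(u_\#\kappa_K)\geq c_nM(u)\geq c_nM(\id)=w(K)\,.
\end{equation*}
By Theorem \ref{thm:alln}, $u$ is rigid. By \eqref{eq:strain}, $D(u_k)\to D(\id)=D(u)$, so the convergence is strong and $d_k\to0$.

The maps $\varphi_k:=(u_k-\id)/d_k$ have norm $1$ in $W^{1,2}$ and are orthogonal to all maps $Sx+b$ with $S$ skew-symmetric. By \eqref{eq:strain},
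\begin{equation*}
\big\|(P_T^t\tg\varphi_k)_{\rm sym}\big\|_{L^1}\leq C\mathcal E(u_k)/d_k+Cd_k\to0\,.
\end{equation*}
By infinitesimal rigidity, $\varphi_k\to0$ weakly in $W^{1,2}$, hence strongly in $L^2$. Now \eqref{eq:cacc} gives $\|\tg\varphi_k\|_{L^2}^2\leq C/k+C\|\varphi_k\|_{L^2}^2\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\mu$ be the law of a maximum point of $\langle\nu,u\rangle$, with $\nu$ uniform on $\Sp^2$. Coupling $\mu$ optimally with $\kappa_K$ and using that $u$ is short, we get
\begin{equation*}
M(u)\geq w(u(\partial K))/c_3-W_1(\mu,\kappa_K)\,.
\end{equation*}
By \eqref{eq:rem}, $\varepsilon(u)\leq C\big(w(K)-w(u(\partial K))\big)^{1/2}$. Since $\delta(u)=0$, we conclude by \eqref{eq:stab}.
\end{proof}

\begin{remark}\label{rem:opt}
As in \cite{LZ}, optimality is seen by reflecting a small cap. Let $u_r$ reflect a cap of $\partial K$ of height $r^2$ in the hyperplane that cuts it off. The left hand side of \eqref{eq:stab} is of order $r^{n+1}$, while
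\begin{equation*}
\delta(u_r)=0\,,\qquad\varepsilon(u_r)\leq\int|u_r-\id|\,d\kappa_K\leq Cr^{n+1}\,.
\end{equation*}
For $(1+C'r^{n+1})u_r$ with $C'$ large, the left hand side has the same order, $\varepsilon$ vanishes, and $\delta$ is of order $r^{n+1}$.
\end{remark}

\appendix

\section{A Gaussian isoperimetric inequality: Proof of Proposition \ref{prop:gauss}}\label{app}

We start from a Bochner-type inequality. Repeated indices are summed, and $\nabla^*V:=\langle x,V\rangle-\dv V$ is the adjoint of the gradient in $L^2(\gamma)$.

\begin{lemma}\label{lem:boch}
Let $N\geq2$, let $\psi:\R^N\to\R$ be convex and Lipschitz, and let $B$ be a symmetric matrix. If $\xi\in C_c^\infty(\R^N;\R^N)$ and $\nabla^*\xi=0$, then
\begin{equation}\label{eq:boch}
\Big(\int\langle\xi,B\nabla\psi\rangle\,d\gamma\Big)^2\leq\int\gamma\,D^2\psi(\xi,\xi)\cdot\int\gamma\,\tr(B\,D^2\psi\,B)\,.
\end{equation}
\end{lemma}

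\begin{proof}
We mollify $\psi$ and add a small multiple of $|x|^2$. It then suffices to treat the case in which $H:=\nabla^2\psi$ is smooth, bounded and uniformly positive. For a field $W$ of skew-symmetric matrices with rows $W_k$, let
\begin{equation*}
(\nabla^*W)_k:=\nabla^*W_k\,,\qquad\|W\|_H^2:=\int H_{kl}W_{ka}W_{la}\,d\gamma\,,\qquad\theta:=HW+WH\,.
\end{equation*}
We regard $\theta$ as a $2$-form.

Let $W$ be smooth with compact support, and let $\zeta:=\nabla^*W$. We integrate by parts twice and use $\partial_a\nabla^*W_k=W_{ka}+\nabla^*\partial_aW_k$. The derivatives of $H$ drop out, because $\nabla^3\psi$ is symmetric and $W$ is skew. This gives
\begin{equation*}
\int H(\zeta,\zeta)\,d\gamma=\int H_{kl}W_{la}\,\partial_a\zeta_k\,d\gamma=\|W\|_H^2+\int H_{kl}\,\partial_bW_{la}\,\partial_aW_{kb}\,d\gamma\,.
\end{equation*}
At a given point, choose coordinates in which $H=\mathrm{diag}(s_1,\dots,s_N)$. In the last integrand, the terms with $a=b$ are nonnegative. The others group into triples of distinct indices. The triple $\{1,2,3\}$ contributes $-2q(z)$, where
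\begin{equation*}
z:=(\partial_1W_{23},\partial_2W_{31},\partial_3W_{12})\,,\qquad q(z):=s_1z_2z_3+s_2z_3z_1+s_3z_1z_2\,.
\end{equation*}
The derivatives of $H$ also cancel in $d\theta$. With $\mathbf 1:=(1,1,1)$ and $q(\cdot,\cdot)$ the bilinear form of $q$,
\begin{equation*}
(d\theta)_{123}=(s_2+s_3)z_1+(s_3+s_1)z_2+(s_1+s_2)z_3=2q(z,\mathbf1)\,.
\end{equation*}
The form $q$ has trace zero and positive determinant, hence signature $(+,-,-)$. Since $q(\mathbf 1)>0$, we have $q(z)\,q(\mathbf1)\leq q(z,\mathbf1)^2$. Altogether,
\begin{equation}\label{eq:weitz}
\|W\|_H^2\leq\int H(\nabla^*W,\nabla^*W)\,d\gamma+C_H\int|d\theta|^2\,d\gamma\,.
\end{equation}
By cutting off, and by Friedrichs' lemma on mollifiers \cite{Fri}, \eqref{eq:weitz} extends to all $W\in L^2(\gamma)$ for which $\nabla^*W$ and $d\theta$ are in $L^2(\gamma)$.

Since $\dv(\gamma\xi)=0$, the Poincar\'e lemma with compact supports gives a skew field $W$ with $\nabla^*W=\xi$. Among all such fields in $L^2(\gamma)$, take the one of least norm $\|\cdot\|_H$. Varying it by Gaussian codifferentials of compactly supported $3$-forms shows that $d\theta=0$. By \eqref{eq:weitz}, $\|W\|_H^2\leq\int H(\xi,\xi)\,d\gamma$. Finally,
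\begin{equation*}
\Big|\int\langle\xi,B\nabla\psi\rangle\,d\gamma\Big|=\Big|\int W_{ka}(BH)_{ka}\,d\gamma\Big|\leq\|W\|_H\Big(\int\tr(BHB)\,d\gamma\Big)^{1/2}.\qedhere
\end{equation*}
\end{proof}

Let $p$ be a probability vector with $N\geq2$ positive entries, and let $y_1,\dots,y_N$ have Gram matrix $\Sigma$. We write $T(\Sigma,p):=T(\sum p_i\delta_{y_i})$. By Kantorovich duality,
\begin{equation*}
T(\Sigma,p)=\min_{b\in\R^N}\Big(\E\max_i\big(\langle G,y_i\rangle+b_i\big)-\langle p,b\rangle\Big)\,.
\end{equation*}
Suppose that $\Sigma>0$. The expectation is then a smooth function of $(\Sigma,b)$, which solves the heat equation $\partial_\Sigma=\frac12\nabla_b^2$. Its Hessian in $b$ is the Laplacian of a complete graph with positive weights. So the minimizer is unique up to constants and depends smoothly on $(\Sigma,p)$. Let $\mathcal L=\mathcal L(\Sigma,p)$ be this Hessian at the minimizer. Then
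\begin{equation}\label{eq:deriv}
\partial_\Sigma T=\tfrac12\mathcal L\,,\qquad T=\tr(\Sigma\mathcal L)\,,\qquad\nabla_p^2T=-\mathcal L^{-1}\ \text{ on vectors with sum }0\,,
\end{equation}
where the middle identity follows from homogeneity.

\begin{lemma}\label{lem:conc}
$T(\Sigma,p)$ is concave in $\Sigma$. In particular, for $\Sigma>0$ and $\Sigma'\geq0$,
\begin{equation}\label{eq:tangent}
T(\Sigma',p)\leq\tfrac12T(\Sigma,p)+\tfrac12\tr\big(\Sigma'\mathcal L(\Sigma,p)\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may assume that the $y_i$ form a basis of $\R^N$. Locally, every line through $\Sigma$ consists of the Gram matrices of $y_i(s):=(I+sB)^{1/2}y_i$, for some symmetric $B$. At $s=0$ we have $\dot y_i=\frac12By_i$ and $\ddot y_i=-\frac14B^2y_i$.

Let $b(s)$ be the minimizer, and let $C_i(s)$ be the set on which $\langle x,y_i(s)\rangle+b_i(s)$ is largest. Then $\gamma(C_i(s))=p_i$ and $\dot T=\sum_i\int_{C_i(s)}\langle x,\dot y_i\rangle\,d\gamma$. At $s=0$ let $\psi:=\max_i(\langle x,y_i\rangle+b_i)$. The facet $F_{ij}=C_i\cap C_j$ moves out of $C_i$ with normal speed
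\begin{equation*}
V_{ij}=\frac{\langle x,\dot y_i-\dot y_j\rangle+\dot b_i-\dot b_j}{|y_i-y_j|}\,,\qquad\text{and}\qquad\sum_{j\neq i}\int_{F_{ij}}\gamma V_{ij}=0\,.
\end{equation*}
Hence $\ddot T=Q-A/4$, where
\begin{align*}
A&:=\int\langle x,B^2\nabla\psi\rangle\,d\gamma=\int\gamma\tr(B\,D^2\psi\,B)\,,\\
Q&:=\sum_{i<j}\int_{F_{ij}}\gamma V_{ij}\langle x,\dot y_i-\dot y_j\rangle=\sum_{i<j}|y_i-y_j|\int_{F_{ij}}\gamma V_{ij}^2\,.
\end{align*}

Approximate each $V_{ij}$ in $L^2(F_{ij},\gamma)$ by a smooth function with the same Gaussian integral and with compact support in the relative interior of $F_{ij}$. These functions are the normal components of a field $\xi\in C_c^\infty$ with $\nabla^*\xi=0$. To construct it, take $\gamma\xi$ normal to the facet, extend it constantly in the normal direction, and cut off. In each open cell the divergence of $\gamma\xi$ has compact support and mean zero, so it can be removed inside that cell.

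For these fields, $\int\gamma\,D^2\psi(\xi,\xi)$ tends to $Q$. By the divergence theorem on each cell, $\int\langle\xi,B\nabla\psi\rangle\,d\gamma$ tends to $2Q$. Thus \eqref{eq:boch} gives $4Q^2\leq QA$, i.e., $\ddot T\leq0$. Finally, \eqref{eq:tangent} follows from concavity and \eqref{eq:deriv}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gauss}]
Let $\Sigma>0$, and let $(E_i)$ be any partition of $\R^n$ with $\gamma(E_i)=p_i>0$. Let $\mathcal M$ be the matrix with rows $\int_{E_i}x\,d\gamma$, and let $Y:=\mathcal L^{-1}\mathcal M$. The partition is a coupling of $G$ with the rows of $Y$. Hence, by \eqref{eq:tangent},
\begin{equation*}
\tr(\mathcal M^tY)\leq T(YY^t,p)\leq\tfrac12T(\Sigma,p)+\tfrac12\tr(Y^t\mathcal LY)\,.
\end{equation*}
The two traces are equal, so
\begin{equation}\label{eq:rev}
\tr(\mathcal M^t\mathcal L^{-1}\mathcal M)\leq T(\Sigma,p)\,.
\end{equation}

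$(i)$ By continuity of $T$, we may assume that $y=\sum y_i1_{E_i}$. After a small perturbation into further dimensions, we may also assume that $\Sigma>0$. Let
\begin{equation*}
p_i(t,x):=\mathbb P(x+\sqrt t\,G\in E_i)\,.
\end{equation*}
Then $\sqrt t\,\nabla_xp$ is the matrix $\mathcal M$ of the partition $(E_i-x)/\sqrt t$. Let $\mathbf B_\tau$ be a Brownian motion started at $0$. The process $p(1-\tau,\mathbf B_\tau)$, $0\leq\tau<1$, is a martingale. By It\^o's formula, \eqref{eq:deriv} and \eqref{eq:rev}, the bounded process $T_\tau:=T(\Sigma,p(1-\tau,\mathbf B_\tau))$ has drift at least $-T_\tau/(2(1-\tau))$. Therefore $T_\tau/\sqrt{1-\tau}$ is a submartingale. Comparing the times $0$ and $1-t$ gives $(i)$.

$(ii)$ Suppose that $y$ is smooth with bounded gradient. As $t\to0$,
\begin{equation*}
t^{-1/2}\,T\big(y(\sqrt{1-t}\,x+\sqrt t\,G)\big)\to T(\nabla y(x)G)=\|\nabla y(x)\|_*
\end{equation*}
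boundedly, so $(i)$ gives the claim. The general case follows by mollification, since $\|\cdot\|_*$ is a norm.
\end{proof}

\end{document}
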